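\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Psh}{\mathrm{Psh}}
\newcommand{\Sh}{\mathrm{Sh}}
\newcommand{\Nat}{\mathrm{Nat}}

\begin{document}

\title{Non-well-founded trees without paths}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  M-types, the final coalgebras of polynomial functors, are the
  categorical form of non-well-founded trees. Van den Berg and De
  Marchi showed that M-types pass from a locally cartesian closed
  pretopos with a natural number object to its slices, to its
  categories of coalgebras for a cartesian comonad, and to its
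  categories of internal sheaves. We give a short proof, based on
  transposing coalgebras across an adjunction. In the first two cases
  the M-type is a single equaliser, and in the third the sheaf
  condition follows from the uniqueness of final coalgebras. The
  argument uses no paths, natural numbers or quotients.
\end{abstract}

\section{Introduction}

Trees with infinite branches represent the non-well-founded sets of
Aczel \cite{aczel}, and also the behaviour of processes that need not
halt. In a category, the object of all trees over a signature is the
final coalgebra of a polynomial functor, and is called an M-type.

Van den Berg and De Marchi \cite{BD} call a locally cartesian closed
pretopos \emph{coinductive} if it has a natural number object and
M-types. Their main theorem says that coinductive pretoposes are
closed under slicing, under taking coalgebras for a cartesian comonad,
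and under taking sheaves on an internal site. To prove it, they
formalise paths in the internal logic and use them to coreflect a
category of ``proto-coalgebras'' into coalgebras. They then compute
polynomial functors separately in slices, in coalgebras and in
presheaves. For sheaves, they put a coalgebra structure on the plus
construction of the presheaf M-type.

In this paper we do without these steps. A coalgebra for a polynomial
functor can be described by pullbacks alone, so it can be transposed
across any adjunction whose left adjoint preserves pullbacks
(Lemma~\ref{transpose}). If the left adjoint also reflects
isomorphisms, one equaliser then produces the M-type
(Theorem~\ref{lifting}). This covers slices, coalgebras and presheaves
at once. The same lemma handles sheaves: the sheaf condition asks that
a unit map be invertible, and for an M-type this map is a morphism
between two final coalgebras. We never have to compute a polynomial
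functor.

Several ingredients have precedents. For slices, a description of the
M-type as an equaliser is stated in a remark of \cite[Section~3]{BD},
where it is derived from paths. Equalisers of this kind are used for
dependent W-types by Gambino and Hyland \cite{GH} and for dependent
M-types by Basold \cite{basold}. Starting from the cofree coalgebra on
an M-type of the base is also an idea of \cite{BD}. Cutting down a
cofree coalgebra by an equaliser is the pattern of the adjoint lifting
theorem \cite{lifting}, which Uemura \cite{uemura} exploits for
W-types. The view of sheaves as objects local for a family of
propositions is standard; see for instance \cite{RSS}. What we add is
the equaliser of Theorem~\ref{lifting}, which serves for every such
adjunction, and the argument for sheaves.

The part of the closure theorem that does not mention M-types, namely
that each construction yields a locally cartesian closed pretopos with
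a natural number object, is taken from the literature in \cite{BD},
and we do the same. For sheaves, this background fact needs a
qualification, given in Remark~\ref{background}. Our construction of
M-types does not depend on it and is valid for every site considered
in \cite{BD}.

\section{Setting the scene}

All categories below have finite limits. We write $x\in X$ for a
generalised element $x\colon T\to X$. A functor $U$ sends it to the
element $Ux\colon UT\to UX$.

\subsection{Coalgebras without exponentials}

In a locally cartesian closed category, a map $f\colon B\to A$ has a
polynomial functor $P_fX=\Sigma_{a\in A}X^{B_a}$, and the
\emph{M-type} of $f$ is the final $P_f$-coalgebra. By the adjunction
$f^*\dashv\Pi_f$, a map $X\to P_fX$ amounts to a \emph{root map} and a
\emph{child map}
\[
  \rho\colon X\to A,\qquad\qquad
  X\times_AB\to X,\quad (x,b)\mapsto x\cdot b .
\]
Thus $x\cdot b$ is defined when $\rho x=fb$. A map $v\colon X\to Y$ is
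a morphism of coalgebras precisely when
\[
  \rho v=\rho \qquad\text{and}\qquad v(x\cdot b)=(vx)\cdot b .
\]
We call such a structure an \emph{$f$-coalgebra}. The notion makes
sense in any category with finite limits, and there too we call a
final $f$-coalgebra the M-type of $f$. A category \emph{has M-types}
if every map has one.

We shall use two observations without further comment.
\begin{itemize}
\item If $U$ preserves pullbacks and $X$ is an $f$-coalgebra, then
  $UX$ is a $Uf$-coalgebra, with $\rho(Ux)=U(\rho x)$ and
  $Ux\cdot Ub=U(x\cdot b)$. Moreover, $U$ takes morphisms to
  morphisms.
\item If $m\colon A\to A'$ is monic, then
  $X\times_AB=X\times_{A'}B$ for any $X$ over $A$. Hence the
  $f$-coalgebras form a full subcategory of the $mf$-coalgebras,
  consisting of those whose root map factors through $m$.
\end{itemize}

\subsection{Working with adjunctions}\label{sec:adj}

Let $U\colon\D\to\C$ preserve pullbacks and have a right adjoint $R$,
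with unit $\eta$. Write $\bar y\colon UT\to Y$ for the transpose of
$y\colon T\to RY$. Fix a map $f\colon B\to A$ in $\D$ such that
$\eta_A$ is monic, and put
\[
  h=\eta_Af\colon B\to RUA .
\]
Every $f$-coalgebra is then an $h$-coalgebra, and every $Uf$-coalgebra
is a $Uh$-coalgebra.

If $Y$ is a $Uf$-coalgebra, we make $RY$ into an $h$-coalgebra with
root map $R\rho$. For $y\in RY$ and $b\in B$, the equation $\rho y=hb$
transposes to $\rho\bar y=Uf\,Ub$. So we may define the child map by
\begin{equation}\label{child}
  \overline{y\cdot b}=\bar y\cdot Ub .
\end{equation}

\begin{lemma}\label{transpose}
  Let $X$ be an $f$-coalgebra and $Y$ a $Uf$-coalgebra. A map
  $v\colon X\to RY$ is a morphism of $h$-coalgebras if and only if
  $\bar v\colon UX\to Y$ is a morphism of $Uf$-coalgebras. In
  particular, if $Y$ is final, there is exactly one morphism
  $X\to RY$.
\end{lemma}

\begin{proof}
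  Let $x$ and $b$ be the two projections of $X\times_AB$. The map $v$
  is a morphism when $\rho v=\eta_A\rho$ and
  $v(x\cdot b)=(vx)\cdot b$. By \eqref{child}, these equations
  transpose to
  \[
    \rho\bar v=U\rho \qquad\text{and}\qquad
    \bar v(Ux\cdot Ub)=(\bar v\,Ux)\cdot Ub .
  \]
  Since $Ux$ and $Ub$ are the projections of $UX\times_{UA}UB$, they
  say that $\bar v$ is a morphism.
\end{proof}

\begin{corollary}\label{local}
  Suppose that $M$ is the M-type of $f$ and $UM$ is the M-type of
  $Uf$. If $\eta_A$ is invertible, then so is $\eta_M$.
\end{corollary}

\begin{proof}
  As $\eta_A$ is invertible, $RUM$ is an $f$-coalgebra. By the lemma
  it is final, and $\eta_M\colon M\to RUM$, whose transpose is the
  identity, is a morphism. A morphism between final coalgebras is
  invertible.
\end{proof}

\subsection{Existence of M-types}

In general, $RY$ fails to be an $f$-coalgebra only because its roots
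need not lie in $A$. A second M-type allows us to correct this.

\begin{theorem}\label{lifting}
  Let $U\colon\D\to\C$ preserve pullbacks, reflect isomorphisms and
  have a right adjoint. If $\C$ has M-types, then so does $\D$.
\end{theorem}

\begin{proof}
  Let $f\colon B\to A$ be a map in $\D$. Since $U\eta_A$ is split
  monic, $U$ inverts the diagonal $A\to A\times_{RUA}A$; hence
  $\eta_A$ is monic and Section~\ref{sec:adj} applies. Similarly, a
  map $r$ into $RUA$ factors through $\eta_A$ as soon as $Ur$ factors
  through $U\eta_A$, because $U$ then inverts the pullback of $\eta_A$
  along $r$.

  Let $M$ and $N$ be the M-types of $Uf$ and $Uh$. Both $M$ and $URM$
  are $Uh$-coalgebras, so there are unique morphisms
  \[
    j\colon M\to N,\qquad k\colon URM\to N .
  \]
  Let $Z\rightarrowtail RM$ be the equaliser of the two maps
  $RM\rightrightarrows RN$ given by the transpose of $k$ and by $Rj$.
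  Thus $y\in RM$ lies in $Z$ exactly when
  \begin{equation}\label{Z}
    k\,Uy=j\,\bar y .
  \end{equation}
  We claim that $Z$ is the M-type of $f$.

  Let $y\in Z$. Taking roots in \eqref{Z} gives
  $U(\rho y)=U\eta_A\,\rho\bar y$, so $\rho y$ factors through
  $\eta_A$. If $y\cdot b$ is defined, then
  \[
    k\,U(y\cdot b)=(k\,Uy)\cdot Ub=(j\,\bar y)\cdot Ub
    =j(\bar y\cdot Ub)=j\,\overline{y\cdot b},
  \]
  so $y\cdot b\in Z$. Therefore $Z$ is a subcoalgebra of $RM$, and it
  is an $f$-coalgebra.

  Now let $X$ be any $f$-coalgebra. By Lemma~\ref{transpose} there is
  exactly one morphism $v\colon X\to RM$. Both $k\,Uv$ and $j\,\bar v$
  are morphisms of $Uh$-coalgebras from $UX$ to $N$, so they are
  equal. By \eqref{Z}, $v$ factors through $Z$. Hence there is exactly
  one morphism $X\to Z$.
\end{proof}

\begin{remark}
  For slices and coalgebras, \cite{BD} also has a local statement, in
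  which only $Uf$ is assumed to have an M-type. It is not needed for
  the closure theorem, but it follows from Lemma~\ref{transpose} if
  one allows the paths of \cite{BD}. Let $\D$ be a locally cartesian
  closed pretopos with a natural number object. In its internal logic,
  let $Z$ consist of those $y\in RM$ such that $\rho y_n$ lies in $A$
  for every finite sequence $y=y_0,\dots,y_n$ in which each $y_{i+1}$
  is a child of $y_i$. The roots of $Z$ lie in $A$ (take $n=0$), and
  $Z$ is closed under children (prefix $y$ to a sequence). If $X$ is
  an $f$-coalgebra, then by induction a sequence starting in the image
  of the morphism $v\colon X\to RM$ stays in that image. So $v$
  factors through $Z$, and $Z$ is final.
\end{remark}

\section{M-types and slicing}

Recall that the slices of a locally cartesian closed pretopos with a
natural number object are categories of the same kind, and that
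reindexing preserves this structure. Only the M-types remain to be
considered.

\begin{theorem}\label{slices}
  Every slice $\C/I$ of a coinductive pretopos $\C$ is a coinductive
  pretopos.
\end{theorem}

\begin{proof}
  The functor $\Sigma_I\colon\C/I\to\C$ preserves pullbacks, reflects
  isomorphisms and is left adjoint to $I^*$. Apply
  Theorem~\ref{lifting}.
\end{proof}

\begin{remark}
  This case gives a picture of the equaliser. Here $RM=M\times I$. The
  map $j$ tags each node of a tree $m$ with the index in $I$ of its
  label. The map $k$ sends $(m,i)$ to the tree in which every node is
  tagged with $i$, and only nodes whose label lies over $i$ keep their
  children. The two results agree exactly when all labels of $m$ lie
  over $i$.
\end{remark}

\begin{theorem}\label{reindex}
  For every $p\colon J\to I$, the functor $p^*\colon\C/I\to\C/J$
  preserves M-types. Hence, if $\C$ is a coinductive pretopos, $p^*$
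  preserves all of that structure.
\end{theorem}

\begin{proof}
  Let $M$ be the M-type of $f\colon B\to A$ in $\C/I$, and write $\pi$
  for the projections $p^*Y\to Y$. Let $X$ be a $p^*f$-coalgebra in
  $\C/J$. Since $X\times_{p^*A}p^*B=X\times_AB$, the object
  $\Sigma_pX$ is an $f$-coalgebra, with root map $\pi\rho$ and the
  same child map. Maps $v\colon X\to p^*M$ over $J$ correspond to maps
  $\pi v\colon\Sigma_pX\to M$ over $I$. The two equations making $v$ a
  morphism are between maps over $J$ into $p^*A$ and $p^*M$, so they
  can be tested after composing with $\pi$. They then say that $\pi v$
  is a morphism. Hence there is exactly one such $v$.
\end{proof}

\section{M-types and coalgebras}

Let $G$ be a cartesian (that is, finite limit preserving) comonad on a
locally cartesian closed pretopos $\C$ with a natural number object.
The category $\C_G$ of Eilenberg--Moore coalgebras is locally
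cartesian closed \cite[A4.2.1]{elephant}. The forgetful functor
$\C_G\to\C$ creates finite limits, colimits and the natural number
object (see \cite[Section~3]{uemura}), so $\C_G$ is also a pretopos
with a natural number object.

\begin{theorem}\label{comonad}
  If $\C$ is a coinductive pretopos and $G$ is a cartesian comonad on
  it, then $\C_G$ is a coinductive pretopos.
\end{theorem}

\begin{proof}
  The forgetful functor preserves pullbacks, reflects isomorphisms and
  is left adjoint to the cofree coalgebra functor. Apply
  Theorem~\ref{lifting}.
\end{proof}

Explicitly, the M-type of $f\colon(B,\beta)\to(A,\alpha)$ is the
equaliser of two maps of cofree coalgebras
$GM_f\rightrightarrows GM_{\alpha f}$, where $M_f$ and $M_{\alpha f}$
are the M-types in $\C$ of $f$ and of $\alpha f\colon B\to GA$.

\section{M-types and sheaves}

Let $\C$ be a coinductive pretopos and $(\CC,T)$ an internal site in
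it. As in \cite{BD}, this means an internal category with pullbacks,
together with covering families satisfying the axioms of
\cite[III.2, Definition~2]{MM}. We use only one of the axioms: the
pullback of a covering family along any arrow is a covering family.
Statements about the site are made in the internal language of $\C$.

\subsection{M-types in presheaves}

The category $\Psh(\CC)$ of internal presheaves is the category of
coalgebras for a cartesian comonad on $\C/\CC_0$
\cite[A4.2.4(b)]{elephant}. So Theorems~\ref{slices} and~\ref{comonad}
give the following.

\begin{proposition}\label{presheaves}
  The category $\Psh(\CC)$ is a coinductive pretopos.
\end{proposition}

\subsection{M-types in sheaves}

For a covering family $u$ of an object $C$, let $\langle u\rangle$ be
the sieve it generates. Matching families for $u$ in a presheaf $X$
are the same as natural maps $\langle u\rangle\to X$. Thus $X$ is a
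sheaf when restriction $X(C)\to\Nat(\langle u\rangle,X)$ is bijective
for all $C$ and $u$. Sheaves form a full subcategory $\Sh(\CC,T)$ of
$\Psh(\CC)$, closed under finite limits and dependent products.

We first express the sheaf condition by means of an adjunction. Define
a presheaf $K$ and a subpresheaf $s\colon S\rightarrowtail K$ by
\begin{align*}
  K(D)&=\{(u,d)\mid u \text{ is a covering family of some } C,\
        d\colon D\to C\},\\
  S(D)&=\{(u,d)\in K(D)\mid d\in\langle u\rangle\},
\end{align*}
with restriction given by precomposition on $d$. Let $\eta$ be the
unit of the adjunction $s^*\dashv\Pi_s$ between $\Psh(\CC)/K$ and
$\Psh(\CC)/S$.

\begin{lemma}\label{sheafcond}
  A presheaf $X$ is a sheaf if and only if $\eta_{K^*X}$ is
  invertible.
\end{lemma}

\begin{proof}
  By Yoneda, an element $(u,d)\in K(D)$ is a map from the presheaf
  represented by $D$ to $K$. The pullback of $S$ along this map is the
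  sieve $d^*\langle u\rangle$. So, on the fibres over $(u,d)$, the map
  $\eta_{K^*X}\colon K^*X\to\Pi_ss^*K^*X$ is the restriction map
  \[
    X(D)\to\Nat(d^*\langle u\rangle,X).
  \]
  The sieve $d^*\langle u\rangle$ is generated by the pullback of $u$
  along $d$, which is a covering family. Hence all these maps are
  bijective if $X$ is a sheaf. For the converse, take $d$ to be an
  identity.
\end{proof}

\begin{proposition}\label{Msheaf}
  Let $f\colon B\to A$ be a map of presheaves, with M-type $M$. If $A$
  is a sheaf, then so is $M$.
\end{proposition}

\begin{proof}
  By Theorem~\ref{reindex}, $K^*M$ is the M-type of $K^*f$, and
  $s^*K^*M$ is the M-type of $s^*K^*f$. By Lemma~\ref{sheafcond},
  $\eta_{K^*A}$ is invertible. Corollary~\ref{local}, applied to
  $U=s^*$ and the map $K^*f$, shows that $\eta_{K^*M}$ is invertible.
  So $M$ is a sheaf.
\end{proof}

\begin{theorem}\label{sheaves}
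  For every internal site $(\CC,T)$ in a coinductive pretopos, the
  category $\Sh(\CC,T)$ has M-types, and they are computed as in
  presheaves. Given the background fact that it is a pretopos with a
  natural number object, it is therefore a coinductive pretopos.
\end{theorem}

\begin{proof}
  Let $f$ be a map of sheaves. Pullbacks of sheaves are computed as in
  presheaves, so the $f$-coalgebras in $\Sh(\CC,T)$ form a full
  subcategory of those in $\Psh(\CC)$. The larger category has a final
  object by Proposition~\ref{presheaves}, and it lies in the smaller
  one by Proposition~\ref{Msheaf}.
\end{proof}

\begin{remark}\label{background}
  The background fact in Theorem~\ref{sheaves} is quoted without proof
  in \cite[Section~5.2]{BD}. It holds whenever the inclusion of
  sheaves into presheaves has a left exact left adjoint, since sums,
  quotients and the natural number object are then obtained by
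  sheafifying those of $\Psh(\CC)$. The double plus construction
  supplies this adjoint for collection sites; see
  \cite[Lemma~8.1]{MP} and \cite[proof of Theorem~7.5]{predtop}. (A
  site is a collection site if, internally, for each covering family
  $(c_i)_{i\in I}$ and surjection $F\to I$, there is a surjection
  $q\colon J\to I$ factoring through $F$ such that
  $(c_{q(j)})_{j\in J}$ is a covering family.) Van den Berg
  \cite[Section~5]{shpred} later pointed out that no construction of
  the adjoint is available for arbitrary sites in a predicative base.
  We do not settle that question. It affects the statement in
  \cite{BD} and ours in the same way, and it plays no part in the
  existence of M-types.
\end{remark}

\section{Concluding remarks}

Theorems~\ref{slices}, \ref{reindex}, \ref{comonad} and~\ref{sheaves}
together make up the closure theorem of \cite{BD}. The constructions
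of M-types need much less than a coinductive pretopos.
Theorem~\ref{lifting} uses only finite limits, and applies to every
comonad that preserves pullbacks. The argument for sheaves uses
dependent products, but not exactness, on which the proof in \cite{BD}
relies.

The proof of Proposition~\ref{Msheaf} does not even use that $s$ is
monic. For any map $s\colon S\to K$ in a locally cartesian closed
category, it shows that if the unit of $s^*\dashv\Pi_s$ is invertible
at $K^*A$, then it is invertible at $K^*M$ for the M-type $M$ of any
map into $A$.

\end{document}
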